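\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ex}{ex}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lroot}{\lambda_{\mathrm{root}}}
\newcommand{\Adopt}{\texttt{Adopt}}
\newcommand{\Detach}{\texttt{Detach}}
\newcommand{\Drain}{\texttt{Drain}}

\title{A Shorter Proof for Parametric Breadth-First Search:\\ Leaving the Excess in Place}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that parametric breadth-first search (PBFS), an algorithm of Beines, Kaibel, Mayer, Mutzel and Sauer, solves the source-sink-monotone parametric minimum cut problem in $\mathcal O(n^2m)$ time and finds the breakpoints in ascending order.
The original analysis follows a maximum flow through a sequence of contracted graphs and consists of 23 lemmas and corollaries.
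Ours needs four lemmas and contracts nothing.
If a vertex keeps its excess when it leaves the sink component, the flow functions of PBFS form a preflow in the input graph, and this preflow certifies the current cut directly.
The proof covers continuous monotone capacities on both the source and the sink side, and it yields the nesting property instead of assuming it.
\end{abstract}

\section{Introduction}
In the \emph{monotone parametric minimum cut (MPMC) problem}, the capacities of a flow network depend on a parameter $\lambda$.
As $\lambda$ grows, edges out of the source can only gain capacity, edges into the sink can only lose it, and the remaining edges stay fixed.
The sink component of the minimum cut then shrinks, and the task is to find the value at which each vertex leaves it.
These values are the \emph{breakpoints}.
The problem arises in image segmentation, fractional programming and polygon aggregation~\cite{BKMMS24,GGT89}.

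\paragraph{State of the Art.}
Gallo, Grigoriadis and Tarjan~\cite{GGT89} find all breakpoints within the time bound of one push-relabel computation, using a recursive search of the parameter range.
Beines et al.~\cite{BKMMS24} introduced \emph{parametric breadth-first search} (PBFS), which sweeps the range once from left to right and is fast in practice.
Their main result is that PBFS is correct and takes $\mathcal O(n^2m)$ time on a network with $n$ vertices and $m$ edges.
We know of no proof other than theirs.
It takes the nesting of the minimum cuts from~\cite{GGT89}, uses it to contract the source component, and then tracks how flows, cuts and residual graphs pass from each contracted graph to the next.

\paragraph{Our Contribution.}
We prove the same result for the same algorithm (Theorems~\ref{thm:correct} and~\ref{thm:time}).
Three changes make the proof short.
\begin{itemize}
\item \emph{A preflow replaces contraction.}
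We keep the excess of the vertices in the source component and show that it never decreases.
This gives an optimality certificate in the input graph for every $\lambda$, so neither the nesting property nor any statement about contracted graphs is needed.
\item \emph{One inflow argument gives all monotonicity statements.}
Edges outside the search tree deliver a non-decreasing amount of flow.
Summing at one vertex handles the source component, and summing over a subtree handles the tree.
The auxiliary net inflow function, which~\cite{BKMMS24} maintains through every operation, disappears.
\item \emph{One condition on the labels covers the tree repair.}
It gives valid labels, complete edge lists and progress together.
The count that bounds the repair time also bounds the number of iterations, so edge saturations need not be counted.
\end{itemize}
The only outside result we use is that a static maximum flow, which has no augmenting path, can be computed in $\mathcal O(n^2m)$ time~\cite{Din70,GHKTW11}.
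PBFS does this once, to initialize.

\section{Preliminaries}
\subsection{Constant Capacities}
Let $G=(V,E,c,s,t)$ be a directed network with source $s$, sink $t$ and capacities $c\ge0$.
It has no loops or isolated vertices, and $E$ contains the reverse of each of its edges.
Vertices other than $s$ and $t$ are \emph{inner}.
An edge is \emph{proper} if it neither enters $s$ nor leaves $t$.
For $Y\subseteq V$, let $\delta(Y)$ be the set of edges from $V\setminus Y$ to $Y$.
Functions are extended to sets by summation.

\paragraph{Flows.}
Let $f\colon E\to\mathbb R$ be antisymmetric, i.e., $f(u,v)=-f(v,u)$.
It defines \emph{residual capacities} $r(e):=c(e)-f(e)$ and \emph{excesses} $\ex(v):=\sum_{(u,v)\in E}f(u,v)$.
Since the edges inside a set cancel in pairs,
\begin{equation}\label{eq:sum}
\ex(Y)=f(\delta(Y))\qquad\text{for every }Y\subseteq V.
\end{equation}
We call $f$ a \emph{preflow} if $r(e)\ge0$ for all proper edges and $\ex(v)\ge0$ for all inner vertices.
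A proper edge is \emph{residual} if $r(e)>0$ and \emph{saturated} if $r(e)=0$.
The other edges cross no cut and serve only to express antisymmetry.

\paragraph{Cuts.}
We identify a \emph{cut} with its sink component, a set $Y$ with $t\in Y$ and $s\notin Y$.
Its capacity is $c(\delta(Y))$.
A minimum cut with the fewest vertices is \emph{sink-minimal}.

\paragraph{Relationship Between Preflows and Cuts.}
Let $X$ be the set of vertices with a residual path to $t$.
A preflow \emph{certifies} $X$ if $s\notin X$ and all inner vertices of $X$ have excess $0$.
Every maximum flow has this property.
The following fact is standard (cf.~\cite{GT88}).

\begin{lemma}\label{lem:cert}
If a preflow certifies $X$, then $X$ is the unique sink-minimal minimum cut.
\end{lemma}
\begin{proof}
By~\eqref{eq:sum}, every cut $Y$ satisfies
\[c(\delta(Y))=\ex(t)+\ex(Y\setminus\{t\})+r(\delta(Y)).\]
The last two terms are non-negative, and they vanish for $Y=X$.
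So $X$ is a minimum cut, and they vanish for every minimum cut $Y$.
Then no residual edge enters $Y$, which forces $X\subseteq Y$.
\end{proof}

\subsection{Parametric Capacities}
Now each capacity is a continuous function $c(e)\colon[\lmin,\lmax]\to\mathbb R_{\ge0}$.
The network is \emph{monotone}: for inner vertices $u$ and $v$, the function $c(s,v)$ is non-decreasing, $c(v,t)$ is non-increasing, and $c(u,v)$ is constant.
Flows, residual capacities and excesses become functions of $\lambda$ too.
We write $G[\lambda]$ and $f[\lambda]$ for the network and the flow evaluated at $\lambda$.

A \emph{breakpoint function} is a map $\beta\colon V\to[\lmin,\lmax]\cup\{\infty\}$ such that $\{v\mid\beta(v)>\lambda\}$ is the sink-minimal minimum cut of $G[\lambda]$ for all $\lambda\in[\lmin,\lmax]$.
The MPMC problem asks for this map.

Every function handled by PBFS is built from capacities and constants by addition and subtraction.
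As in~\cite{BKMMS24}, we charge constant time for adding, subtracting or evaluating such functions and for finding the smallest root in an interval.
This is the true cost for affine capacities.
Continuity is implicit in~\cite{BKMMS24}, where saturation is detected by finding roots.

\section{Related Work}
\subsection{Static Max-Flow}
Preflows are due to Karzanov~\cite{Kar74}.
Distance labels, admissible edges and the scanning of each edge list once per label are used here as in the push-relabel algorithm of Goldberg and Tarjan~\cite{GT88}.
PBFS takes its tree repair from incremental breadth-first search~\cite{GHKTW11}, which builds on the orphan adoption of Boykov and Kolmogorov~\cite{BK04} and resembles the decremental search trees of Even and Shiloach~\cite{ES81}.
Lemma~\ref{lem:repair} condenses the usual arguments for these techniques.
Obtaining the flow on a tree edge by summing over its subtree is familiar from the network simplex method~\cite{AMO93}.

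\subsection{Monotone Parametric Max-Flow}
Eisner and Severance~\cite{ES76} find breakpoints by recursive subdivision.
Gallo et al.~\cite{GGT89} accelerate this by carrying a preflow from one parameter value to the next, and Hochbaum~\cite{Hoc08} does so with pseudoflows.
Our use of preflows is a continuous version of the idea in~\cite{GGT89}.

Ahuja and Orlin~\cite{AO91} apply distance labels to a class of parametric maximum flow problems.
As we recall it, they treat linear source capacities by routing the additional flow along a shortest-path tree, which would make their method a close precursor of PBFS.
We did not have their text at hand and use none of its results.

The closest work is the analysis by Beines et al.~\cite[Section~5]{BKMMS24}.
It already shows that tree flows are non-decreasing, starting from the same observation on edges outside the tree that opens our proof of Lemma~\ref{lem:sweep}.
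The algorithm and the result are theirs; our contribution is the shorter route.

\section{Parametric BFS}\label{sec:alg}
\paragraph{Algorithm Description.}
PBFS visits parameter values $\lambda_0,\lambda_1,\dots$.
Unless we say otherwise, ``residual'' and ``saturated'' refer to the current value $\lambda_i$.
The algorithm stores an antisymmetric flow function $f$ and its excess functions.
Each assignment to $f(e)$ also updates the reverse edge and the excesses of both endpoints.
It further stores a sink component $V_t$ and a set $T$ of \emph{tree edges} inside $V_t$.
Each $u\in V_t$ has at most one outgoing tree edge, a label $d(u)$, and a list $L(u)$ of outgoing edges still to be examined.

An edge $(u,v)$ is \emph{admissible} if it is residual, $u,v\in V_t$ and $d(u)=d(v)+1$.
An edge is \emph{out-of-tree} if neither it nor its reverse is in $T$.
An \emph{orphan} is an inner vertex of $V_t$ with no outgoing tree edge.
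To \emph{freeze} a proper edge $e$ is to set
\[f(e)\gets c(e)-r(e)(\lambda_i).\]
This makes the function $r(e)$ constant and leaves $f[\lambda_i]$ unchanged.
Figure~\ref{fig:alg} gives the algorithm.
All unspecified orders and ties are arbitrary, and $\min\emptyset=\infty$.

\begin{figure}[ht]
\hrule\smallskip
\begin{tabbing}
\hspace{2em}\=\hspace{1.5em}\=\kill
\textbf{PBFS}\\
1\>$i\gets0$; $\lambda_0\gets\lmin$; $f\gets$ a maximum flow in $G[\lambda_0]$, stored as constant functions\\
2\>compute $V_t$, $T$ and $d$ by a reverse BFS from $t$ along residual edges\\
3\>$\beta(v)\gets\lambda_0$ for $v\notin V_t$; \ $\beta(v)\gets\infty$ and $L(v)\gets$ all edges leaving $v$ for $v\in V_t$\\
4\>freeze every proper out-of-tree edge\\
5\>\Drain()\\
6\>\textbf{while} $\lambda_{i+1}:=\min_{e\in T}\lroot(e)$ is finite \textbf{do}\\
7\>\>$i\gets i+1$\\
8\>\>\Detach$(e)$ for every saturated $e\in T$\\
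9\>\>\textbf{while} there is an orphan $u$ \textbf{do} \Adopt$(u)$\\
10\>\>\Drain()\\
11\>\textbf{return} $\beta$\\[5pt]
\Detach$(e)$: remove $e$ from $T$ and freeze it\\[5pt]
\Adopt$(u)$:\\
12\>\textbf{while} $L(u)\neq\emptyset$ \textbf{do} pop $e$ from $L(u)$; \textbf{if} $e$ is admissible, add it to $T$ and \textbf{return}\\
13\>\Detach$(e)$ for every $e\in T$ that enters $u$\\
14\>choose a residual edge $(u,w)$ with $w\in V_t$ and $d(w)$ minimum\\
15\>\textbf{if} there is such an edge and $d(w)<|V_t|-1$ \textbf{then}\\
16\>\>$d(u)\gets d(w)+1$; add $(u,w)$ to $T$; $L(u)\gets$ all edges leaving $u$\\
17\>\textbf{else} remove $u$ from $V_t$; $\beta(u)\gets\lambda_i$\\[5pt]
\Drain():\\
18\>\textbf{for each} $e=(u,v)\in T$, by decreasing $d(u)$, \textbf{do}\\
19\>\>$f(e)\gets f(e)+\ex(u)$\\
20\>\>$\lroot(e)\gets\min\{\lambda\in[\lambda_i,\lmax]\mid r(e)(\lambda)=0\}$
\end{tabbing}
\hrule
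\caption{The PBFS algorithm of~\cite{BKMMS24}.}\label{fig:alg}
\end{figure}

\paragraph{Implementation Details.}
Figure~\ref{fig:alg} differs from the pseudocode in~\cite[Section~4]{BKMMS24} in three points of bookkeeping.
None of them affects the parameter values, trees, labels or output.
\begin{itemize}
\item Their pseudocode stores the residual edges of a contracted graph, in order to tell which edges are residual and end in $V_t$.
We test this directly, as their implementation does.
Line~4 also freezes the residual edges leaving $s$, whose heads are outside $V_t$ and play no further part.
\item Their draining step visits only the endpoints of detached edges and the ancestors of these.
Any other vertex has excess function $0$ and an unchanged tree edge, so lines~19--20 change nothing there.
Their first draining step visits the whole tree, given their implementation's convention that every inner vertex has an edge from $s$, possibly of capacity $0$.
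\item We treat roots beyond $\lmax$ as $\infty$, which merges their two stopping tests.
\end{itemize}

\section{Proof of Correctness and Runtime}
\subsection{Overview}
We show that three invariants hold whenever line~6 is reached.
\begin{itemize}
\item[(I1)] $f[\lambda_i]$ is a preflow in $G[\lambda_i]$ that certifies $V_t$.
\item[(I2)] $d(t)=0$, all labels are below $n$, and all tree edges are admissible.
Every residual edge $(u,v)$ with $u,v\in V_t$ satisfies
\begin{equation}\label{eq:label}
d(u)\le d(v),\qquad\text{or}\qquad(u,v)\text{ is admissible and lies in }T\cup L(u).
\end{equation}
\item[(I3)] There are no orphans, $\ex(v)$ is the zero function for each inner $v\in V_t$, and $r(e)$ is constant for each proper out-of-tree edge $e$.
\end{itemize}
Labels decrease along tree edges.
So if (I2) holds and there are no orphans, $T$ is a tree of residual edges that spans $V_t$ and is directed towards $t$.
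Section~\ref{sec:sweep} treats the passage from $\lambda_i$ to $\lambda_{i+1}$, and Section~\ref{sec:repair} the repair of the tree.
Sections~\ref{sec:correct} and~\ref{sec:time} draw the conclusions.

\subsection{Extending the Preflow}\label{sec:sweep}
\begin{lemma}\label{lem:sweep}
Suppose the invariants hold at line~6.
Then $\lambda_{i+1}>\lambda_i$, and for every $\lambda\in[\lambda_i,\min(\lambda_{i+1},\lmax)]$:
\begin{itemize}
\item[(a)] $f[\lambda]$ is a preflow in $G[\lambda]$;
\item[(b)] every edge that is residual at $\lambda$ but not at $\lambda_i$ is the reverse of a tree edge;
\item[(c)] if $\lambda<\lambda_{i+1}$, then $f[\lambda]$ certifies $V_t$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{The flow on an out-of-tree edge $(x,v)$ into an inner vertex $v$ is non-decreasing.}
Indeed, (I3) gives $f(x,v)=c(x,v)-\text{const}$ if $x\neq t$, and $f(t,v)=\text{const}-c(v,t)$.
Both are non-decreasing because the network is monotone.
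We use this twice.

First, let $v\notin V_t$ be an inner vertex.
All edges into $v$ are out-of-tree, so $\ex(v)$ is non-decreasing and thus stays non-negative.
The inner vertices of $V_t$ have excess $0$ by (I3).

Second, let $e\in T$, and let $D$ be the set of vertices whose tree path to $t$ uses $e$.
By~\eqref{eq:sum} and (I3), $f(\delta(D))=\ex(D)=0$.
The set $\delta(D)$ consists of the reverse $e'$ of $e$ and of out-of-tree edges.
Hence $f(e)=-f(e')$ is the total flow on these out-of-tree edges and is non-decreasing.
If $e'$ is proper, it joins two inner vertices, so $r(e')=c(e')+f(e)$ is non-decreasing as well.

Proper out-of-tree edges have constant residual capacity, so only the tree edges remain.
For $e\in T$, the continuous function $r(e)$ is positive at $\lambda_i$, and by line~20 its first root from there on is $\lroot(e)\ge\lambda_{i+1}$.
Thus $\lambda_{i+1}>\lambda_i$ and $r(e)(\lambda)\ge0$, with strict inequality if $\lambda<\lambda_{i+1}$.
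This proves (a) and (b).
By (b) and (I1), no edge entering $V_t$ is residual at $\lambda$.
If $\lambda<\lambda_{i+1}$, all of $V_t$ still reaches $t$ along $T$, which gives (c).
\end{proof}

\subsection{Repairing the Sink Component Tree}\label{sec:repair}
Line~9 changes flows only by freezing, so the residual graph is fixed while it runs.
Let $X$ be the set of vertices with a path to $t$ in this graph.

\begin{lemma}\label{lem:repair}
Suppose that (I2) and $X\subseteq V_t$ hold before line~9.
Then they hold after every call of \Adopt, and every execution of line~16 raises $d(u)$.
Line~9 terminates with $V_t=X$.
\end{lemma}
\begin{proof}
Consider a call \Adopt$(u)$.
Line~12 preserves (I2), since an admissible edge that leaves $L(u)$ enters $T$.
Suppose the call gets past line~12.
Then no edge leaving $u$ lies in $T\cup L(u)$, so~\eqref{eq:label} gives $d(u)\le d(v)$ for all residual edges $(u,v)$ with $v\in V_t$.
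After line~13, no tree edge is incident to $u$.

If line~16 is executed, it therefore raises $d(u)$, and the new label is below $n$ by line~15.
A residual edge $(x,u)$ with $x\in V_t$ had $d(x)\le d(u)+1$ and now has $d(x)\le d(u)$.
A residual edge $(u,v)$ with $v\in V_t$ now has $d(u)\le d(v)+1$ by the choice of $w$, and it lies in $L(u)$.
The new tree edge is admissible, so (I2) holds.

If line~17 is executed, (I2) holds for the remaining vertices, and we must show $u\notin X$.
Otherwise, take a simple residual path from $u$ to $t$ before the removal.
It lies in $X\subseteq V_t$, so it has at most $|V_t|-1$ edges.
By~\eqref{eq:label}, the label drops by at most $1$ along each of them.
Its second vertex thus has label at most $|V_t|-2$, and the test in line~15 would have succeeded.

Each call shortens a list, raises a label or removes a vertex, and a list is refilled only when a label rises.
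So line~9 terminates.
Then there are no orphans, every vertex of $V_t$ reaches $t$ along $T$, and $V_t=X$.
\end{proof}

\subsection{Correctness}\label{sec:correct}
\begin{lemma}\label{lem:inv}
The invariants hold whenever line~6 is reached, and the hypothesis of Lemma~\ref{lem:repair} holds whenever line~9 is reached.
\end{lemma}
\begin{proof}
We use induction on $i$, and first establish everything except the condition on excess functions in (I3) just before \Drain{} is called.
For $i=0$, the maximum flow gives (I1).
The BFS and the full lists give (I2) and leave no orphans, and line~4 gives the constant residual capacities.

For the step from $\lambda_i$ to $\lambda_{i+1}$, apply Lemma~\ref{lem:sweep}.
It shows that $f[\lambda_{i+1}]$ is a preflow and that each newly residual edge is the reverse of a tree edge.
Such an edge does not enter $V_t$, so $X\subseteq V_t$.
It also leads to a larger label, so it satisfies~\eqref{eq:label}.
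Line~8 removes exactly the tree edges that are no longer residual, after which (I2) holds.
By Lemma~\ref{lem:repair}, line~9 ends with (I2), no orphans and $V_t=X$.
Since $f[\lambda_{i+1}]$ is unchanged and $V_t$ has only shrunk, (I1) follows.
An edge becomes out-of-tree only when it or its reverse is detached, and the detached edge is frozen.
If the reverse of a detached edge is proper, the two have constant capacities, so both residual capacities become constant.

Finally, \Drain{} changes only tree edges and their reverses.
It sets the excess function of each inner vertex of $V_t$ to $0$ after handling all children of that vertex, which completes (I3).
By (I1), every function that it moves vanishes at the current parameter value.
So it preserves (I1) and (I2).
\end{proof}

\begin{theorem}\label{thm:correct}
PBFS returns a breakpoint function and finds the breakpoints in ascending order.
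\end{theorem}
\begin{proof}
The algorithm terminates by Theorem~\ref{thm:time} below.
By Lemmas~\ref{lem:sweep} and~\ref{lem:inv}, the values $\lambda_i$ increase strictly from $\lmin$ to a final value $\infty$.
Given $\lambda\in[\lmin,\lmax]$, choose $i$ with $\lambda_i\le\lambda<\lambda_{i+1}$, and consider $V_t$ at line~6 for this $i$.
By Lemmas~\ref{lem:sweep}(c) and~\ref{lem:cert}, it is the sink-minimal minimum cut of $G[\lambda]$.
It consists of the vertices that are removed at $\lambda_{i+1}$ or later, or never, so it equals $\{v\mid\beta(v)>\lambda\}$.
\end{proof}

In particular, the sink-minimal minimum cuts are nested.

\subsection{Runtime}\label{sec:time}
\begin{theorem}\label{thm:time}
PBFS terminates in $\mathcal O(n^2m)$ time.
\end{theorem}
\begin{proof}
Fix an inner vertex $u$.
By Lemmas~\ref{lem:repair} and~\ref{lem:inv}, line~16 is executed fewer than $n$ times for $u$, and line~17 at most once.
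Hence at most $n$ calls \Adopt$(u)$ get past line~12, and each spends $\mathcal O(\deg u)$ time after it.
The list $L(u)$ is filled at most $n$ times, so at most $n\deg u$ edges are popped from it.
Every call pops an edge or gets past line~12.
Summing over $u$ shows that the whole run makes $\mathcal O(nm)$ calls of \Adopt, which take $\mathcal O(nm)$ time in total.

Each iteration of the main loop detaches an edge attaining the minimum in line~6.
This creates an orphan and hence a call of \Adopt, so there are $\mathcal O(nm)$ iterations.
Apart from \Adopt, an iteration takes $\mathcal O(n)$ time if we keep the orphans in a list and use bucket sort in line~18.
Line~1 takes $\mathcal O(n^2m)$ time, and lines~2--5 take $\mathcal O(m)$.
\end{proof}

\section{Conclusion}
We showed that PBFS can be analyzed entirely in the input graph, with a preflow as the certificate for every parameter value.
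The proof uses only one property of the initial maximum flow, namely that it is a certifying preflow.
So even the static algorithm in line~1 could be dropped.
To obtain such a preflow, multiply the capacities leaving $s$ in $G[\lmin]$ by a parameter $\theta\in[0,1]$, run PBFS from the zero flow, and take $f[1]$.

\paragraph{Open Questions.}
The tree repair costs only $\mathcal O(nm)$ in total, and the additional factor $n$ in the main loop comes from maintaining the tree flows and their roots.
Beines et al.\ ask whether dynamic trees can reduce the bound to $\mathcal O(nm\log n)$.
Our analysis does not settle this.

\end{document}
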